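\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{The FPP Conjecture via the Casimir Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the FPP conjecture for real reductive groups, which was first proved by Davis and Mason-Brown using mixed Hodge modules. The only consequence of positivity that we need is a linear inequality, read off from the Casimir operator on the tensor product of a unitary module with a finite-dimensional one.
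\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G_\RR$ be a real reductive group. The irreducible admissible representations of $G_\RR$ are classified, and a basic step towards deciding which of them are unitary is to bound the infinitesimal character of a unitary representation. The classical tool for this is Parthasarathy's Dirac inequality \cite{Pa}. It is quadratic in the infinitesimal character, so it confines the latter to a ball.

The FPP conjecture gives a bound by linear inequalities. It says that a unitary representation with real infinitesimal character $\lambda$ comes from a smaller group by cohomological induction, unless $\lambda$ lies in the \emph{fundamental parallelepiped}
\[ \{\lambda \mid 0 \le \langle \lambda, \check\alpha\rangle \le 1 \text{ for all simple roots } \alpha\}. \]
The conjecture grew out of Barbasch's work on spherical representations \cite{Ba} and is due to Adams, van Leeuwen, Miller and Vogan; see \cite{DMB,Mi} for its history. Case-by-case proofs were given for $U(p,q)$ by Wong \cite{Wo}, for complex groups by Dong and Wong \cite{DW}, and for minimal principal series of split exceptional groups by Miller \cite{Mi}. The general case is a theorem of Davis and Mason-Brown \cite{DMB}. Their proof, the only general one we know of, rests on Beilinson--Bernstein localization, on Saito's mixed Hodge modules, and on two deep theorems of Davis and Vilonen \cite{DV}: the global generation of the Hodge filtration and the Hodge-theoretic criterion for unitarity.

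The proof in this paper uses none of these. It consists of two short lemmas, proved in full, and of classical facts about translation functors, Lie algebra homology and cohomological induction.

\subsection{The FPP Conjecture}

We work in the generality of \cite{DMB}. Thus $G$ is a connected complex reductive group with Lie algebra $\fg$, and $G_\RR$ is a finite cover, possibly non-linear, of an open subgroup of a real form of $G$. Let $\theta$ be a Cartan involution and $K$ the complexification of the corresponding maximal compact subgroup of $G_\RR$. Infinitesimal characters are labelled by Weyl group orbits of weights, with $\rho$ labelling the trivial representation. A weight is \emph{real} if it is a real linear combination of algebraic characters of a maximal torus of $G$.

Let $\fq = \fl \oplus \fu$ be a $\theta$-stable parabolic subalgebra, with opposite $\bar\fq$ and Levi subgroup $L \subset G$. Write $K_L$ for the preimage of $L$ in $K$, write $\rho(\fu)$ for half the sum of the roots of $\fu$, and set $S = \dim(\fu \cap \fk)$. The modules \emph{cohomologically induced} from an $(\fl, K_L)$-module $Z$ are
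\[ \cL_j Z = \Pi_j\bigl(U(\fg) \otimes_{U(\bar\fq)} (Z \otimes \det \fu)\bigr), \]
where the $\Pi_j$ are the derived Bernstein functors \cite[Chapter V]{KV}. Suppose that $Z$ has real infinitesimal character $\lambda - \rho(\fu)$. Then $Z$ is in the \emph{good} (resp.\ \emph{weakly good}) \emph{range} if $\langle \lambda, \check\beta\rangle > 0$ (resp.\ $\ge 0$) for every root $\beta$ of $\fu$.

\begin{theorem}[FPP Conjecture; see Theorem \ref{thm:body}]\label{thm:intro}
Let $M$ be an irreducible unitary $(\fg,K)$-module whose infinitesimal character is represented by a real dominant weight $\lambda$. If $\langle \lambda, \check\alpha \rangle > 1$ for some simple root $\alpha$, then $M \cong \cL_S Z$ for a proper $\theta$-stable parabolic subalgebra and an irreducible module $Z$ in the good range (in particular, in the weakly good range).
\end{theorem}

Here is the idea. Let $\mu$ be the sum of the fundamental weights $\varpi_\alpha$ with $\langle \lambda, \check\alpha\rangle > 1$, and let $F$ be the irreducible module with highest weight $\mu$. Passing from $\lambda$ to $\lambda' = \lambda - \mu$ meets no new wall, so $M \otimes F^*$ has a non-zero summand $X$ with infinitesimal character $\lambda'$. The non-compact part of the mixed term in the Casimir operator of $M \otimes F^*$ is skew-Hermitian. It follows that every $\fk$-type $\tau$ of $X$ satisfies
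\begin{equation}\label{eq:intro}
(\tau + 2\rho_c, \mu) \ge (\lambda' + \rho, \mu),
\end{equation}
where positive roots are chosen to make $\tau + 2\rho_c$ dominant. A lowest $\fk$-type satisfies the opposite inequality, for reasons unrelated to unitarity. So equality holds for it, and this forces $M$ to be induced from the centralizer of $\mu$. For $SL_2(\RR)$, where $\rho = \mu = 1$, inequality \eqref{eq:intro} says that all $K$-types of $X$ satisfy $|\tau| \ge \lambda' + 1$. Since $\lambda' > 0$, only discrete series have this property.

Several ingredients come from earlier work. The shift by $\mu$ is taken from \cite{DMB}, where it appears as a twist by a line bundle. The comparison of norms that ends our proof is the usual one in the theory of translation functors, and also occurs there. The bound for a lowest $\fk$-type (Lemma \ref{lem:lowest}) is a variant of a theorem of Vogan \cite{V79,V81}, in the convex-geometric language of Carmona \cite{Ca} and Salamanca-Riba--Vogan \cite[\S\S1--2, especially Theorem 2.9(f)]{SRV}; we include a direct proof of what we need. The Casimir computation (Lemma \ref{lem:casimir}) is in the spirit of the Dirac inequality and of Kuga's lemma \cite[Chapter II]{BW}. As far as we know, inequality \eqref{eq:intro} and its application are new.

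Davis and Mason-Brown also locate the failure of unitarity in the lowest piece of the Hodge filtration \cite[Theorem 3.1]{DMB}. We do not reprove this supplement, whose statement requires Hodge theory. Remark \ref{rmk:where} gives an algebraic counterpart.

\section{Translation, homology and cohomological induction}

This section fixes notation and states the standard results that we use.

\subsection{Roots and weights}

Let $\fg = \fk \oplus \fs$ be the Cartan decomposition. Fix an invariant, $\theta$-invariant symmetric form on $\fg_\RR$ that is negative definite on $\fk_\RR$ and positive definite on $\fs_\RR$. Let $\ft_\RR$ be a Cartan subalgebra of $\fk_\RR$. The centralizer $\fh = \ft \oplus \fa$ of $\ft$ in $\fg$ is a Cartan subalgebra, with roots $\Phi$ and Weyl group $W$. The real weights are those that are real on $i\ft_\RR \oplus \fa_\RR$, and the form gives an inner product $(\,,\,)$ on them. Let $V = (i\ft_\RR)^*$ be the subspace of $\theta$-fixed real weights. Restriction to $\ft$ is then the orthogonal projection $\beta \mapsto \bar\beta$ onto $V$.

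No root vanishes on $\ft$. Hence every element of $V$ is dominant for some $\theta$-stable positive system in $\Phi$. When we change the positive system, we replace the dominant weights $\lambda, \mu, \lambda', \rho$ by their conjugates that are dominant for the new one. If $\theta$ preserves a $W$-orbit, then its dominant element for any $\theta$-stable positive system lies in $V$.

Each $z \in V$ defines a $\theta$-stable parabolic subalgebra $\fq_z = \fl \oplus \fu$ with
\[ \Phi(\fl) = \{\beta \in \Phi \mid (\beta, z) = 0\}, \qquad \Phi(\fu) = \{\beta \in \Phi \mid (\beta, z) > 0\}. \]
The stabilizer $W_z$ is the Weyl group of $\fl$. It permutes $\Phi(\fu)$ and fixes $\rho(\fu)$. If $x$ and $z$ are dominant and $\eta \in Wx$, then
\begin{equation}\label{eq:face}
(\eta, z) \le (x, z), \quad \text{with equality only if } \eta \in W_z x.
\end{equation}
If $x$ is dominant and $\nu$ is a weight of the irreducible finite-dimensional module with highest weight $\mu$, then $\mu - \nu$ is a sum of simple roots, and
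\begin{equation}\label{eq:weights}
|\nu| \le |\mu|, \qquad (x, \nu) \le (x, \mu).
\end{equation}

Fix positive roots for $(\fk,\ft)$ once and for all, with half-sum $\rho_c$, and let $W_c$ be the Weyl group of $(\fk,\ft)$. A \emph{$\fk$-type} is an irreducible finite-dimensional $\fk$-module $E_\tau$, which we identify with its highest weight $\tau \in V$. The Casimir operator $\Omega_\fk$ acts on $E_\tau$ by $c(\tau) = (\tau, \tau + 2\rho_c)$. The Casimir operator $\Omega$ of $\fg$ acts by $|\lambda|^2 - |\rho|^2$ on a module with infinitesimal character $\lambda$.

\subsection{Translation functors and homology}

For a module $Y$ over $\fg$ or $\fl$, let $Y_{[\eta]}$ be the generalized eigenspace of the center of the enveloping algebra with eigencharacter $\eta$. Let $\fq = \fl \oplus \fu$ be one of the parabolics $\fq_z$.

\begin{enumerate}
\item[(A)] (Kostant \cite{K75}, \cite[Chapter VII]{KV}.) Let $Y$ be a module over $\fg$ or $\fl$ with generalized infinitesimal character $\eta$, and let $E$ be finite-dimensional. Then $Y \otimes E$ is a direct sum of components $(Y \otimes E)_{[\eta + \nu]}$, where $\nu$ runs over weights of $E$.

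\item[(B)] (Translation principle \cite[Theorem 4.1]{BG}.) Let $F$ be the irreducible finite-dimensional $\fg$-module with highest weight $\mu$. Suppose that $\lambda$ and $\lambda - \mu$ are real and dominant, with the same stabilizer in $W$. Then $Y \mapsto (Y \otimes F^*)_{[\lambda - \mu]}$ is an equivalence between the categories of $\fg$-modules with generalized infinitesimal characters $\lambda$ and $\lambda - \mu$.

\item[(C)] (Casselman--Osborne \cite{CO}.) If the $\fg$-module $Y$ has generalized infinitesimal character $\lambda$, then the $\fl$-module $H_j(\fu, Y)$ is a direct sum of components $H_j(\fu, Y)_{[\eta + \rho(\fu)]}$ with $\eta \in W\lambda$.

\item[(D)] (Kostant \cite{K61}.) Suppose that the roots of $\fu \cap \fk$ are positive, with half-sum $\rho(\fu \cap \fk)$. Every highest weight of the $(\fl \cap \fk)$-module $H_*(\fu \cap \fk, E_\sigma)$ has the form
\[ w(\sigma + \rho_c) - \rho_c + 2\rho(\fu \cap \fk), \]
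where $w \in W_c$ and $\rho_c - w\rho_c$ is a weight of $\bigwedge(\fu \cap \fk)$. The term $w = 1$ occurs in degree $S$.
\end{enumerate}

\subsection{Cohomological induction and homology}

We will recognize induced modules by the following form of Frobenius reciprocity.

\begin{prop}\label{prop:frobenius}
Let $M$ be an irreducible $(\fg,K)$-module, and let $\lambda$ be a real weight with $(\lambda, \beta) > 0$ for all $\beta \in \Phi(\fu)$. If $H_S(\fu, M)_{[\lambda + \rho(\fu)]} \ne 0$, then $M \cong \cL_S Z$ for an irreducible $(\fl,K_L)$-module $Z$ with infinitesimal character $\lambda - \rho(\fu)$.
\end{prop}

\begin{proof}
Let $j \le S$ be the least degree with $H_j(\fu, M)_{[\lambda + \rho(\fu)]} \neq 0$. This $(\fl,K_L)$-module has finite length \cite[\S5.2]{V81}, so it has an irreducible quotient, which we write as $Z \otimes \det\fu$. Then $Z$ has infinitesimal character $\lambda - \rho(\fu)$ and is in the good range.

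Let $\cR^b$ denote the version of cohomological induction defined by Zuckerman functors. In the good range, $\cR^b Z = 0$ for $b \ne S$, and $\cR^S Z \cong \cL_S Z$ is irreducible \cite[Theorem 0.50]{KV}. By \cite[Theorem 5.120]{KV}, there are two first-quadrant spectral sequences with a common abutment and with $E_2^{a,b}$ terms
\[ \Ext^a_{\fl, K_L}(H_b(\fu, M), Z \otimes \det\fu) \qquad \text{and} \qquad \Ext^a_{\fg,K}(M, \cR^b Z). \]
In the first, the rows $b < j$ vanish, since there are no $\Ext$ groups between modules with different generalized infinitesimal characters. So the abutment in degree $j$ is $\Hom_{\fl,K_L}(H_j(\fu,M), Z \otimes \det\fu) \ne 0$. By the second, it equals $\Ext^{j - S}_{\fg,K}(M, \cL_S Z)$. Hence $j = S$, and there is a non-zero map between the irreducible modules $M$ and $\cL_S Z$.
\end{proof}

\section{Proof of the FPP Conjecture}

Theorem \ref{thm:intro} is contained in the following statement, which also names the Levi subgroup.

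\begin{theorem}\label{thm:body}
Let $M$ be an irreducible unitary $(\fg,K)$-module with real dominant infinitesimal character $\lambda$. Set
\[ I = \{\alpha \text{ simple} \mid \langle \lambda, \check\alpha\rangle > 1\}, \qquad \mu = \sum_{\alpha \in I} \varpi_\alpha, \]
where the fundamental weights $\varpi_\alpha$ are taken in the span of the roots. Then, for a suitable $\theta$-stable positive system, $\mu$ lies in $V$ and $M \cong \cL_S Z$ is cohomologically induced from $\fq_\mu$, with $Z$ irreducible and in the good range.
\end{theorem}

The simple roots of the Levi factor are those outside $I$, so $\fq_\mu$ is proper when $I \neq \emptyset$. The module $Z$ is unitary by \cite[Theorem 1.3]{V84}.

We begin with the one step that uses positivity of the invariant form.

\begin{lem}\label{lem:casimir}
Let $M$ be a unitary $(\fg,K)$-module with real dominant infinitesimal character $\lambda$. Let $F$ be an irreducible finite-dimensional $\fg$-module with highest weight $\mu$, on which the center of $\fg$ acts trivially. Let $\tau$ be a $\fk$-type of $(M \otimes F^*)_{[\lambda - \mu]}$. Then, for any positive system making $\tau + 2\rho_c$ dominant,
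\[ (\tau + 2\rho_c, \mu) \ge (\lambda - \mu + \rho, \mu). \]
\end{lem}

\begin{proof}
Give $F^*$ an inner product invariant under the compact form $\fk_\RR \oplus i\fs_\RR$, and give $M \otimes F^*$ the product inner product. Choose orthogonal bases $\{Y_i\}$ of $\fk_\RR$ and $\{Z_j\}$ of $\fs_\RR$ with square lengths $-1$ and $1$ respectively. On $M \otimes F^*$ we have
\[ \tfrac12(\Omega - \Omega \otimes 1 - 1 \otimes \Omega) = C_\fk + C_\fs, \]
where
\[ C_\fk = -\sum_i Y_i \otimes Y_i = \tfrac12(\Omega_\fk - \Omega_\fk \otimes 1 - 1 \otimes \Omega_\fk), \qquad C_\fs = \sum_j Z_j \otimes Z_j. \]
Each $Y_i$ is skew-Hermitian on both factors, while each $Z_j$ is skew-Hermitian on $M$ and Hermitian on $F^*$. So $C_\fk$ is Hermitian and $C_\fs$ is skew-Hermitian.

The $\tau$-isotypic part of $(M \otimes F^*)_{[\lambda - \mu]}$ contains an eigenvector $u$ of $\Omega$ of length $1$. The operator $C_\fk + C_\fs$ acts on $u$ by the real scalar
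\[ \tfrac12\bigl(|\lambda - \mu|^2 - |\lambda|^2 - (\mu, \mu + 2\rho)\bigr) = -(\lambda + \rho, \mu). \]
Pairing with $u$ and taking real parts gives
\begin{equation}\label{eq:expectation}
\langle C_\fk u, u \rangle = -(\lambda + \rho, \mu).
\end{equation}

Now $C_\fk$ is diagonalizable on the $\tau$-isotypic part of $M \otimes F^*$. Its eigenvalues there are the numbers $\frac12(c(\tau) - c(\sigma) - c(\varphi))$, where $\sigma$ and $\varphi$ are $\fk$-types of $M$ and $F$ with $E_\tau \subset E_\sigma \otimes E_\varphi^*$. In this situation $E_\sigma \subset E_\tau \otimes E_\varphi$, so
\[ c(\sigma) \le c(\tau + \varphi) = c(\tau) + c(\varphi) + 2(\tau, \varphi). \]
Also $\varphi = \bar\nu$ for a weight $\nu$ of $F$. By \eqref{eq:weights}, each eigenvalue is therefore at least
\[ -c(\varphi) - (\tau, \varphi) = -(\tau + 2\rho_c, \nu) - |\bar\nu|^2 \ge -(\tau + 2\rho_c, \mu) - |\mu|^2. \]
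Since the inner product is positive definite, the same lower bound holds for \eqref{eq:expectation}. This is the asserted inequality.
\end{proof}

For the opposite inequality, we measure $\fk$-types against the polytope
\[ P = \Bigl\{ \sum_{\beta \in \Phi} c_\beta \bar\beta \;\Bigm|\; 0 \le c_\beta \le \tfrac12 \Bigr\} \subset V. \]
It is $W_c$-invariant, because the $\bar\beta$ are the non-zero weights of the $\fk$-module $\fg$, listed with multiplicity.

\begin{lem}\label{lem:lowest}
Let $X$ be a $\fg$-module with generalized infinitesimal character $\lambda' \in V$ which is a direct sum of $\fk$-types. Suppose that $\tau$ minimizes the distance from $\tau + 2\rho_c$ to $P$ among the $\fk$-types of $X$. Write
\[ \tau + 2\rho_c = \xi + y, \]
where $y$ is the point of $P$ nearest to $\tau + 2\rho_c$.
\begin{enumerate}
\item[(a)] Let $\fq_z = \fl \oplus \fu$ satisfy $(\xi, \beta) > 0$ for all $\beta \in \Phi(\fu)$. Then there is $\eta \in W\lambda'$ such that $H_S(\fu, X)_{[\eta + \rho(\fu)]} \ne 0$, and $(\eta, v) = (\xi, v)$ for all $v \in V$ orthogonal to $\Phi(\fl)$.
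\item[(b)] The weight $\xi$ lies in the convex hull of $W\lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Being the nearest point, $y$ maximizes $(\xi, \cdot)$ on $P$. So if we write $y = \sum c_\beta \bar\beta$ with $0 \le c_\beta \le \frac12$, then
\begin{equation}\label{eq:coefficients}
c_\beta = \tfrac12 \quad \text{and} \quad c_{-\beta} = 0 \qquad \text{for all } \beta \in \Phi(\fu).
\end{equation}
Moreover $\xi$ is dominant for $\fk$. Indeed, if $\alpha$ were a positive root of $\fk$ with $(\xi, \alpha) < 0$, then $(\xi, y - s_\alpha y) \ge 0$ would give $(y, \alpha) \le 0$, and hence $(\tau + 2\rho_c, \alpha) < 0$. So the roots of $\fu \cap \fk$ are positive, and (D) applies. In particular, $H_S(\fu \cap \fk, X)$ contains the irreducible $(\fl \cap \fk)$-module $D$ with highest weight $\tau + 2\rho(\fu \cap \fk)$.

We claim that $D$ does not occur in $H_*(\fu \cap \fk, X) \otimes \bigwedge^a(\fu \cap \fs)$ for $a > 0$. Suppose that it does. A highest weight of a tensor product is a highest weight of the first factor plus a weight of the second. So by (D) there are a $\fk$-type $\sigma$ of $X$, an element $w \in W_c$ as in (D), and a weight $\gamma_0$ of $\bigwedge^a(\fu \cap \fs)$ with $\tau = w(\sigma + \rho_c) - \rho_c + \gamma_0$. Equivalently,
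\[ w(\sigma + 2\rho_c) = \xi + y - \gamma, \qquad \text{where } \gamma = (\rho_c - w\rho_c) + \gamma_0. \]
Here $\gamma$ is a weight of $\ft$ in $\bigwedge^n \fu$ for some $n > 0$. Thus $\gamma = \sum_{\beta \in A} \bar\beta$ for a non-empty subset $A \subset \Phi(\fu)$, and $(\xi, \gamma) > 0$. By \eqref{eq:coefficients}, exchanging $c_\beta$ and $c_{-\beta}$ for $\beta \in A$ turns $y$ into $y - \gamma$. So $P$ contains $y - \gamma$, and by convexity it contains $y - \gamma + \varepsilon\gamma$ for $0 \le \varepsilon \le 1$. For small $\varepsilon > 0$ we get
\[ \operatorname{dist}(\sigma + 2\rho_c, P) = \operatorname{dist}(w(\sigma + 2\rho_c), P) \le |\xi - \varepsilon\gamma| < |\xi|. \]
This contradicts the choice of $\tau$ and proves the claim.

Filter the chain complex $\bigwedge \fu \otimes X$ by the number $a$ of factors from $\fu \cap \fs$, as in the Hochschild--Serre spectral sequence. The $a$th graded piece computes $H_*(\fu \cap \fk, \bigwedge^a(\fu \cap \fs) \otimes X)$. Now $\bigwedge^a(\fu \cap \fs)$ has a $(\fq_z \cap \fk)$-stable filtration with $\fu \cap \fk$ acting trivially on the subquotients. So by the claim, $D$ does not occur in this homology for $a > 0$. Hence $H_S(\fu \cap \fk, X) \to H_S(\fu, X)$ is an isomorphism on $D$-isotypic parts. By (C), $D$ occurs in $H_S(\fu, X)_{[\eta + \rho(\fu)]}$ for some $\eta \in W\lambda'$.

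Finally, let $v \in V$ be orthogonal to $\Phi(\fl)$. The form identifies $v$ with an element of $\ft$ that is central in $\fl$. Computing its eigenvalue on $D$ in two ways and using \eqref{eq:coefficients}, we find
\[ (\eta + \rho(\fu), v) = (\tau + 2\rho(\fu \cap \fk), v) = (\tau + 2\rho_c, v) = (\xi + \rho(\fu), v). \]

(b) Apply (a) with $z = \xi$. It says that $\xi$ is the orthogonal projection of $\eta$ onto the space of vectors fixed by $\theta$ and $W_\xi$. So $\xi$ is the average of $\eta$ over the finite group that these generate. This group preserves $W\lambda'$, since $\theta\lambda' = \lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:body}]
Start with any $\theta$-stable positive system. The module $M$ is isomorphic to its Hermitian dual, whose infinitesimal character is $\theta\lambda$ because $\lambda$ is real. So $\theta\lambda \in W\lambda$, and hence $\lambda \in V$. Therefore $\theta$ preserves $I$, and $\mu$ and $\lambda' = \lambda - \mu$ also lie in $V$.

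By the definition of $I$, the weight $\lambda'$ is dominant and strictly positive on $I$, and it has the same stabilizer as $\lambda$. Let $F$ be the irreducible $\fg$-module with highest weight $\mu$. By (A) and (B),
\[ X = (M \otimes F^*)_{[\lambda']} \]
is a non-zero direct summand of the $\fg$-module $M \otimes F^*$. (We do not need $K$ to act on $F$ or $X$.) The $\fk$-types of $X$ lie in finitely many cosets of a lattice in $V$, so we can choose $\tau$, $\xi$ and $y$ as in Lemma \ref{lem:lowest}. Now pass to a $\theta$-stable positive system making $\tau + 2\rho_c$ dominant, and write $\fq_\mu = \fl \oplus \fu$. Every root of $\fu$ involves a simple root from $I$, so $\lambda$ and $\lambda'$ are strictly positive on $\Phi(\fu)$.

The definition of $P$ gives $(y, \mu) \le (\rho, \mu)$. Lemma \ref{lem:casimir} therefore yields
\begin{equation}\label{eq:squeeze}
(\xi, \mu) \ge (\lambda', \mu).
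\end{equation}
By Lemma \ref{lem:lowest}(b), $\xi$ is a convex combination of points of $W\lambda'$. Comparing \eqref{eq:squeeze} with \eqref{eq:face}, we see that only points of $W_\mu \lambda'$ can appear in it. These points are strictly positive on $\Phi(\fu)$, and hence so is $\xi$. We may thus apply Lemma \ref{lem:lowest}(a) to $\fq_\mu$. The resulting weight $\eta \in W\lambda'$ satisfies $(\eta, \mu) = (\xi, \mu)$, so it lies in $W_\mu\lambda'$ by \eqref{eq:squeeze} and \eqref{eq:face}. Thus
\begin{equation}\label{eq:homologyX}
H_S(\fu, X)_{[\lambda' + \rho(\fu)]} \ne 0.
\end{equation}

It remains to pass from $X$ back to $M$. The module $F^*$ has a $\fq_\mu$-stable filtration with $\fu$ acting trivially on the subquotients. So \eqref{eq:homologyX} and the long exact sequences in homology give
\[ \bigl(H_S(\fu, M) \otimes F^*\bigr)_{[\lambda' + \rho(\fu)]} \ne 0. \]
By (C) and (A), there are $\zeta \in W\lambda$ with $H_S(\fu, M)_{[\zeta + \rho(\fu)]} \ne 0$ and a weight $\nu$ of $F$ with $\zeta - \nu \in W_\mu \lambda'$. After conjugating both by $W_\mu$, we may assume that $\zeta = \lambda' + \nu$. Then
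\[ 0 = |\lambda|^2 - |\zeta|^2 = 2(\lambda', \mu - \nu) + \bigl(|\mu|^2 - |\nu|^2\bigr), \]
and both terms on the right vanish by \eqref{eq:weights}. The vanishing of the first shows that $\mu - \nu$ is a sum of simple roots outside $I$, so that $|\nu|^2 = |\mu|^2 + |\mu - \nu|^2$. The vanishing of the second then gives $\nu = \mu$, that is, $\zeta = \lambda$. Hence $H_S(\fu, M)_{[\lambda + \rho(\fu)]} \ne 0$, and Proposition \ref{prop:frobenius} completes the proof.
\end{proof}

\begin{rmk}\label{rmk:where}
Equation \eqref{eq:expectation} uses only the invariance of the Hermitian form on $M$. The rest of Lemma \ref{lem:casimir} needs the form to be definite only on the isotypic components of the $\fk$-types occurring in $E_\tau \otimes F$. So let $M$ be irreducible and Hermitian with real infinitesimal character, and suppose that the conclusion of Theorem \ref{thm:body} fails for $M$. Then the form is already indefinite on the sum of these finitely many components, where $\tau$ is the $\fk$-type of $X$ chosen in the proof.
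\end{rmk}

\end{document}
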